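\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Co}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\id}{\mathrm{id}}
\title{On the Center Problem for Equations\\ with Finitely Many Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A.~Brudnyi proved that the equation $v'=\sum_{i\ge1}a_i(x)v^{i+1}$ has a center exactly when the monodromy of an associated linear equation is trivial. We strengthen this theory in two directions. First, every convergent series $r+d_1r^2+\cdots$ is the first return map of an Abel equation $v'=b_1v^2+b_2v^3$, which is real if the series is real. Hence every monodromy arises from two coefficients, and every equation of the above form reduces to an Abel equation by a periodic substitution. Second, for finitely many piecewise constant coefficients every center is universal and is recognized by a finite cancellation procedure. These results solve two problems posed by Brudnyi.
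\end{abstract}

\tableofcontents

\section{Introduction.}

{\bf 1.1.} We study the equation
\begin{equation}\label{ode}
\frac{dv}{dx}=\sum_{i=1}^{\infty}a_i(x)v^{i+1}
\end{equation}
with bounded measurable $2\pi$-periodic coefficients. Let $X$ be the space of sequences $a=(a_1,a_2,\dots)$ of finite {\em size}
$$
l(a):=\sup_i\|a_i\|_\infty^{1/i}.
$$
For $a\in X$ and small $r$ the solution $v(x;r;a)$ with initial value $r$ exists on $[0,2\pi]$. The {\em first return map} $P(a)(r):=v(2\pi;r;a)$ lies in the group $G_c[[r]]$ of convergent series $f(r)=r+\sum_{k\ge1}d_k(f)r^{k+1}$ under composition. The equation has a {\em center} if $P(a)=\id$, and ${\cal C}\subset X$ denotes the set of centers. Poincar\'e's Center-Focus problem takes this form in polar coordinates.

The subspace $X^k\subset X$ is defined by $a_i=0$ for $i>k$. Elements of $X^2$ are {\em Abel equations}. Throughout, $\K$ is $\R$ or $\Co$, and $X_\K$, $X^k_\K$, $G_\K$ are the parts of $X$, $X^k$, $G_c[[r]]$ with coefficients in $\K$.

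\medskip\noindent
{\bf 1.2.} In [Br1] Brudnyi attached to (\ref{ode}) the linear equation
\begin{equation}\label{lin}
\frac{dU}{dx}=\Bigl(\sum_{i=1}^\infty a_i(x)t^iS_1S_2^{i-1}\Bigr)U,\qquad S_1S_2-S_2S_1=-S_2^2 .
\end{equation}
His main theorem [Br1, Th.~2.1] states that $a\in{\cal C}$ if and only if the monodromy $\rho_a$ of (\ref{lin}) is trivial. He deduced that $c_n(a):=d_n(P(a))$ is an explicit linear combination of the iterated integrals
$$
I_{\iota}(a):=\int_{0\le s_1\le\dots\le s_k\le2\pi}a_{i_1}(s_1)\cdots a_{i_k}(s_k)\,ds_1\cdots ds_k,\qquad \iota=(i_1,\dots,i_k),
$$
of {\em weight} $|\iota|:=i_1+\dots+i_k=n$; see also Devlin [D]. If all $I_\iota(a)$ vanish, $a$ is called a {\em universal center}. He also showed that $P:X\to G_c[[r]]$ is onto and has a continuous section [Br1, Ths.~3.7, 3.10]. That section uses infinitely many coefficients.

Universal centers are now well understood. In $X_\R^k$ they correspond to tree-like paths, by the theorem of Hambly and Lyons [HL]. Other centers exist even for Abel equations with polynomial coefficients [GGS], [G], and much less is known about them.

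In [Br2] the theory was extended to {\em formal paths}, that is, limits of equations in the sense of iterated integrals. It follows from that paper that Abel equations realize every finite jet of a first return map. It is also proved there that, with infinitely many coefficients allowed, centers with piecewise constant coefficients are dense among formal centers. On the other hand, if the right-hand side of (\ref{ode}) is piecewise a single monomial $cv^{i+1}$, then every center is universal [Br3]. This rests on a theorem of Cohen [Co].

The following questions are Problems 1 and $3'$ of [Br4]. We know of no earlier solution of either.
\begin{itemize}
\item[(A)] Is every series in $G_\R$ the first return map of a real Abel equation?
\item[(B)] Is every center of a real Abel equation with piecewise constant coefficients universal?
\end{itemize}

\noindent
{\bf 1.3.} We answer both questions affirmatively, over $\R$ and over $\Co$, and we answer (B) for any finite number of coefficients.

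Theorem \ref{main} contains Brudnyi's criterion as the case of trivial monodromy. It shows that every monodromy comes from an Abel equation whose size is optimal up to an absolute constant. For piecewise constant coefficients, Corollary \ref{step} replaces the infinitely many equations $c_n=0$ by a finite test. In Section 3 we show that, for each $k\ge2$, the equations $c_n=0$ account for all relations among the iterated integrals of centers in $X^k$. We also construct a continuous section with two coefficients. The proofs occupy Sections 4--6.

The Abel equations we construct are piecewise analytic. We do not claim that they can be chosen analytic on the whole circle, and our results do not settle the Center-Focus problem for polynomial vector fields.

\section{Monodromy of Equations with Finitely Many Coefficients.}

{\bf 2.1.} Call $a,b\in X$ {\em conjugate} if small solutions of the first equation are taken to solutions of the second by a substitution
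$$
v\mapsto v+\sum_{k=1}^\infty u_k(x)v^{k+1}.
$$
Here the $u_k$ are $2\pi$-periodic Lipschitz functions with $u_k(0)=0$, and the series converges uniformly for small $|v|$. For $f\in G_c[[r]]$ put
$$
l(f):=\sup_k|d_k(f)|^{1/k}.
$$
Let ${\cal A}_\K\subset X^2_\K$ be the set of pairs that are analytic on each closed interval of some finite partition of $[0,2\pi]$.

\begin{Th}\label{main}
\begin{itemize}
\item[{\rm(1)}] For $a,b\in X$ the following are equivalent: $\rho_a=\rho_b$; $P(a)=P(b)$; $a$ and $b$ are conjugate. Moreover, $l(P(a))\le60\,l(a)$.
\item[{\rm(2)}] There is an absolute constant $C_0$ such that for every $f\in G_\K$ there is an Abel equation $b\in{\cal A}_\K$ with
$$
P(b)=f,\qquad l(b)\le C_0\,l(f).
$$
Its coefficients are analytic on each quarter of $[0,2\pi]$. If $\K=\R$, then $b_2\le0$ on $[0,\pi]$ and $b_2\ge0$ on $[\pi,2\pi]$.
\item[{\rm(3)}] Every $a\in X_\K$ is conjugate to, and has the same monodromy as, an Abel equation $b\in{\cal A}_\K$ with $l(b)\le60C_0\,l(a)$.
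\end{itemize}
\end{Th}

Part (1) follows easily from [Br1]. The substance of the theorem is part (2), which answers (A).

\begin{Rem}{\rm
(1) The number of coefficients cannot be reduced, because the first return maps of equations $v'=a_i(x)v^{i+1}$ with a fixed $i$ commute. A change of the variable $x$ that is flat at the four junctions makes $b$ periodic and of class $C^\infty$.

(2) Part (3) applies to the polar form of every real analytic system $\dot x=-y+\cdots$, $\dot y=x+\cdots$. For a homogeneous nonlinearity, a reduction to an Abel equation is given by the classical Cherkas transformation; see [Br1, Section 2.5] for the quadratic case.}
\end{Rem}

\noindent
{\bf 2.2.} For a polynomial $Y\in v^2\Co[v]$ let $\varphi_Y\in G_c[[r]]$ be the time-one map of the equation $v'=Y(v)$.

\begin{Th}\label{free}
Let $Y_1,\dots,Y_n\in v^2\Co[v]$, $n\ge1$, be nonzero polynomials, no two consecutive ones being proportional. Then $\varphi_{Y_n}\circ\cdots\circ\varphi_{Y_1}\ne\id$. If some $Y_j$ is not a monomial, this composition is a transcendental function.
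\end{Th}

Thus the group generated by the flows of these vector fields is the free product of the distinct flows.

Suppose that $a\in X^k$ is constant on consecutive intervals $\Delta_1,\dots,\Delta_n$ partitioning $[0,2\pi]$. The {\em word} of $a$ is $(Y_1,\dots,Y_n)$, where $Y_j$ is the right-hand side of (\ref{ode}) on $\Delta_j$ multiplied by the length of $\Delta_j$. To {\em reduce} a word, delete zero entries and replace two adjacent proportional entries by their sum, for as long as this is possible.

\begin{Cor}\label{step}
For piecewise constant $a\in X^k$, $k<\infty$, the following are equivalent:
\begin{itemize}
\item[{\rm(a)}] the monodromy $\rho_a$ is trivial;
\item[{\rm(b)}] $a$ is a universal center;
\item[{\rm(c)}] the word of $a$ reduces to the empty word.
\end{itemize}
\end{Cor}

This answers (B), and hence also the equivalent Problem 3 of [Br4] on piecewise linear curves. The hypothesis $k<\infty$ is necessary by the result of [Br2] quoted in Section 1.2. Nor can ``constant'' be replaced by ``linear''.

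\begin{Ex}\label{ex}{\rm
Let $(a_1,a_2)$ run successively through the pairs
$$
(-3,\,2x-2),\qquad(4,\,0),\qquad(-3,\,2x),\qquad(2,\,0),\qquad 0\le x\le1,
$$
with the total time rescaled to $2\pi$. This is a center which is not universal.}
\end{Ex}

\section{Algebraic Model with Two Coefficients.}

{\bf 3.1.} As in [Br1], $a*b$ is obtained by running $a$ and then $b$, each at double speed, and $a^{-1}(x):=-a(2\pi-x)$. Then $P(a*b)=P(b)\circ P(a)$ and $P(a^{-1})=P(a)^{-1}$.

Along with the first return map, one can prescribe finitely many iterated integrals, subject only to the obvious compatibility.

\begin{Th}\label{interp}
Let $a\in X_\K$ and $f\in G_\K$ satisfy $c_n(a)=d_n(f)$ for $n\le N$. Then there is $e\in{\cal A}_\K$ such that
$$
P(a*e)=f\qquad\text{and}\qquad I_\iota(a*e)=I_\iota(a)\quad\text{for all }|\iota|\le N.
$$
\end{Th}

\begin{Cor}\label{dense}
Let $2\le k<\infty$.
\begin{itemize}
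\item[{\rm(a)}] If a linear combination of iterated integrals of weight at most $N$ vanishes on ${\cal C}\cap X^k_\K$, then it vanishes at every $a\in X^k_\K$ with $c_1(a)=\dots=c_N(a)=0$.
\item[{\rm(b)}] Suppose that all $I_\iota$ converge along a sequence in $X^k_\K$, and that all $c_n$ tend to $0$ along it. Then there is a sequence of centers in $X^k_\K$ along which the $I_\iota$ have the same limits.
\end{itemize}
\end{Cor}

Part (b) says that centers are dense among formal centers. For $k=\infty$ this was proved in [Br2].

\medskip\noindent
{\bf 3.2.} Identify two elements of $X^2_\K$ if they have the same iterated integrals. The classes $[a]$ form a topological group $G(X^2_\K)$ under $*$, with the weakest topology making all $I_\iota$ continuous [Br1, Section 3]. Give $G_\K$ the topology of coefficientwise convergence. Then $P$ induces a continuous map $\widehat P:G(X^2_\K)\to G_\K$ that reverses products. Its kernel $\widehat{\cal C}^{\,2}_\K$ is the group of centers of Abel equations.

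\begin{Th}\label{section}
There is a continuous map $T:G_\K\to G(X^2_\K)$ with $\widehat P\circ T=\id$, all of whose values are represented in ${\cal A}_\K$. The map $(f,g)\mapsto T(f)\cdot g$ is a homeomorphism of $G_\K\times\widehat{\cal C}^{\,2}_\K$ onto $G(X^2_\K)$.
\end{Th}

\section{Proof of Theorem \ref{main}.}

In the coordinate $w=1/v$ an Abel equation reads
\begin{equation}\label{w}
w'=-b_1(x)-\frac{b_2(x)}{w}.
\end{equation}
This is a chordal Loewner equation whose time is allowed to run backwards or to be complex. We start from a model equation in which a whole disk of solutions collapses to a point at $x=0$, and we reglue this disk by the given germ. The change is invisible at $x=0$ and produces the germ at $x=1$.

Three ingredients come from earlier work. Gluing foliations so as to obtain equations rational in one variable is the method of Loray [L]. Formula (\ref{key}) below is a version of the rule of Lawler, Schramm and Werner [LSW] for conformal images of Loewner chains. Lemma \ref{weld} is a form of the classical integral equation for a boundary problem with a shift [Li]. We prove everything that we use.

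The letter $C$ denotes absolute constants.

\medskip\noindent
{\bf 4.1.} Put $A_k:=\{1/k<|z|<k\}$, and let $\|\cdot\|$ be the supremum norm on $A_6$. Let $\alpha=\id+e$ be holomorphic on $A_6$. The function $e[t,z]:=(e(t)-e(z))/(t-z)$ is holomorphic on $A_6\times A_6$. By the Cauchy estimates, it and its $t$-derivative are bounded by $C\|e\|$ on $A_5\times A_5$.

We can therefore fix $\epsilon_0\in(0,1/100)$ with the following property. If $\|e\|\le\epsilon_0$, then on $A_5\times A_5$ we have $|e[t,z]|\le1/2$, and the kernel
$$
k_\alpha(t,z):=\frac{\alpha'(t)}{\alpha(t)-\alpha(z)}-\frac1{t-z}=\frac{\partial_te[t,z]}{1+e[t,z]}
$$
is holomorphic with $|k_\alpha|\le C\|e\|\le1/4$.

Set $D_+:=\{|y|<3\}$ and $D_-:=\{|y|>1/3\}\cup\{\infty\}$.

\begin{Lm}\label{weld}
Let $\alpha,\beta$ be holomorphic on $A_6$ with $\|\alpha-\id\|\le\epsilon_0$ and $\|\beta-\id\|\le\epsilon_0$.
\begin{itemize}
\item[{\rm(a)}] If $g$ is holomorphic on $D_-$, $\psi$ is holomorphic on $D_+$, and $g\circ\alpha=\psi\circ\beta$ on $A_2$, then $g$ and $\psi$ are constant.
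\item[{\rm(b)}] There is a unique pair of functions $g$, $\psi$, holomorphic on $D_-$ and $D_+$ respectively, such that
$$
g(\infty)=0\qquad\text{and}\qquad\alpha+g\circ\alpha=\psi\circ\beta\quad\text{on }A_2.
$$
It depends continuously on $(\alpha,\beta)$ in the supremum norms, and holomorphically on any holomorphic parameter.
\item[{\rm(c)}] If $\alpha$ is holomorphic in the disk $|z|<6$, then the function $g$ from {\rm(b)} satisfies $\sup_{D_-}|g|\le C\|\beta-\id\|$.
\end{itemize}
\end{Lm}
{\bf Proof.} Define
$$
({\cal K}h)(z):=\frac1{2\pi i}\oint_{|t|=1}h(t)\,(k_\beta-k_\alpha)(t,z)\,dt .
$$
Then $\sup_{A_5}|{\cal K}h|\le\frac12\max_{|t|=1}|h|$.

(a) Subtracting a constant, assume $g(\infty)=0$. Let $h:=g\circ\alpha=\psi\circ\beta$. For $|z|=1$, Cauchy's formula for $\psi$ and its exterior version for $g$ give
$$
h(z)=\frac1{2\pi i}\oint_{|t|=3/2}\frac{h(t)\beta'(t)\,dt}{\beta(t)-\beta(z)},\qquad
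h(z)=-\frac1{2\pi i}\oint_{|t|=2/3}\frac{h(t)\alpha'(t)\,dt}{\alpha(t)-\alpha(z)}.
$$
Add these identities. The terms with $1/(t-z)$ sum to $h(z)$, and the remaining integrals can be moved to $|t|=1$. Thus $2h=h+{\cal K}h$ on the unit circle, which forces $h=0$. Hence $g=0$ and $\psi=0$.

(b) Uniqueness follows from (a). Let $h:=\sum_{n\ge0}(-{\cal K})^n\alpha$. This is a bounded holomorphic function on $A_5$ with $h+{\cal K}h=\alpha$. Put
$$
\psi(y):=\frac1{2\pi i}\oint_{|t|=4}\frac{h(t)\beta'(t)\,dt}{\beta(t)-y},\qquad
g(y):=\frac1{2\pi i}\oint_{|t|=1/4}\frac{h(t)\alpha'(t)\,dt}{\alpha(t)-y}.
$$
These functions are holomorphic on $D_+$ and $D_-$, and $g(\infty)=0$. The computation in (a) gives $\psi\circ\beta-g\circ\alpha=h+{\cal K}h=\alpha$ on $A_2$. The series for $h$ converges uniformly in $(\alpha,\beta)$, which gives the assertions on dependence.

(c) By the maximum principle, $|e[t,z]|\le1/2$ for $|t|\le1$, $z\in A_5$. So $k_\alpha(\cdot,z)$ is holomorphic on the closed unit disk and contributes nothing to ${\cal K}\alpha$. Consequently
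$$
\sup_{A_5}|h-\alpha|\le2\sup_{A_5}|{\cal K}\alpha|\le C\|\beta-\id\|.
$$
In the formula for $g$ we may replace $h$ by $h-\alpha$, since $\alpha\alpha'/(\alpha-y)$ is holomorphic on $|t|\le1/4$. This gives the estimate.\ \ \ $\Box$

\medskip\noindent
{\bf 4.2.} Fix $L:=14+300/\epsilon_0$. The model equation is
\begin{equation}\label{model}
u'=V(x,u):=-\frac{2Lu}{u-Lx}=-2L-\frac{2L^2x}{u-Lx}.
\end{equation}
It has the first integral $(u+Lx)^2/u$. The substitution $w=u-Lx$ turns it into (\ref{w}) with $(b_1,b_2)=(3L,2L^2x)$. The substitution $u=x^2y$, $x\ne0$, turns it into
\begin{equation}\label{y}
y'=\frac{2y^2}{L-xy},
\end{equation}
which is regular at $x=0$.

For complex $|x|<2$ and $|y|<7$ the right-hand side of (\ref{y}) has modulus less than $\epsilon_0/3$. Hence the solution $\alpha_x(z)$ of (\ref{y}) with $\alpha_1(z)=z$ is holomorphic for $|x|<2$, $|z|<6$, and satisfies $|\alpha_x(z)-z|\le\epsilon_0$.

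Now let $F$ be holomorphic for $|z|>1/6$, with $|F(z)-z|\le\epsilon_0$ there. Lemma \ref{weld}(b) with $\alpha=\alpha_x$ and $\beta=F$ yields functions $g_x$ and $\psi_x$. The function $\gamma(x,s):=g_x(1/s)$ is holomorphic for $|x|<2$, $|s|<3$, and
\begin{equation}\label{gamma}
\gamma(x,0)=0,\qquad|\gamma|\le C\|F-\id\|.
\end{equation}
For $|x|<2$ and $|u|>|x|^2/3$ define
$$
\Phi(x,u):=u+x^2\gamma(x,x^2/u).
$$
With $\Psi(x,y):=x^2\psi_x(y)$, Lemma \ref{weld}(b) says that
\begin{equation}\label{glue}
\Phi\bigl(x,x^2\alpha_x(z)\bigr)=\Psi\bigl(x,F(z)\bigr),\qquad z\in A_2,\ \ x\ne0.
\end{equation}

Let $c$ be the value of $F-\id$ at $\infty$. Since $\alpha_1=\id$, uniqueness in Lemma \ref{weld}(b) gives $g_1=F-\id-c$ and $\psi_1=\id-c$. Thus
\begin{equation}\label{ends}
\Phi(0,u)=u,\qquad\Phi(1,u)=F(u)-c.
\end{equation}
Finally, put
$$
\lambda(x):=Lx+x^2\gamma(x,x/L),\qquad\mu(x):=1-\frac{x^2}{L^2}(\partial_s\gamma)(x,x/L).
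$$
These functions are holomorphic for $|x|<2$. For $x\ne0$ they equal $\Phi(x,Lx)$ and $(\partial_u\Phi)(x,Lx)$.

\begin{Lm}
For $0<|x|<2$ we have
\begin{equation}\label{key}
(\Phi-\lambda)\,(\partial_x\Phi+V\partial_u\Phi+2L)=-2L^2x\mu^2 .
\end{equation}
\end{Lm}
{\bf Proof.} Fix $x$ and denote the left-hand side by $H(u)$. The simple pole of $V$ at $u=Lx$ is cancelled by the zero of $\Phi-\lambda$, and $H(Lx)=-2L^2x\mu^2$. As $u\to\infty$, the first factor is $O(u)$ and the second is $O(1/u)$, because $\gamma(x,0)=0$. Therefore $y\mapsto H(x^2y)$ is holomorphic on $D_-$.

The function $x^2\alpha_x(z)$ solves (\ref{model}). Differentiating (\ref{glue}) in $x$, we obtain
$$
H\bigl(x^2\alpha_x(z)\bigr)=\bigl[(\Psi-\lambda)(\partial_x\Psi+2L)\bigr]\bigl(x,F(z)\bigr),\qquad z\in A_2.
$$
The expression in brackets is holomorphic on $D_+$ in its second argument. By Lemma \ref{weld}(a), $H$ is constant.\ \ \ $\Box$

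\medskip
For large $|z|$, let $u(x)$, $0\le x\le1$, be the solution of (\ref{model}) with $u(1)=z$. By (\ref{key}), the function $w(x):=\Phi(x,u(x))-\lambda(x)$ solves (\ref{w}) with
$$
b_1=2L+\lambda',\qquad b_2=2L^2x\mu^2.
$$
By (\ref{ends}), $w(0)=u(0)$ and $w(1)=F(z)-F(L)$. The following four equations (\ref{w}) on $[0,1]$ therefore act on large initial values as shown:
\begin{equation}\label{four}
\begin{array}{lrcl}
(L,\ 0):&z&\mapsto&z-L,\\[2pt]
(-3L,\ -2L^2(1-x)):\qquad&z-L&\mapsto&u(0),\\[2pt]
(2L+\lambda',\ 2L^2x\mu^2):&u(0)&\mapsto&F(z)-F(L),\\[2pt]
(-F(L),\ 0):&F(z)-F(L)&\mapsto&F(z).
\end{array}
\end{equation}
The second one is the model run backwards. Place them in this order on the four quarters of $[0,2\pi]$, rescaling time. The resulting Abel equation has first return map $F$ in the coordinate $w$.

\medskip\noindent
{\bf 4.3.} Put $\epsilon:=\epsilon_0/12$ and $\nu(f):=\sum_k6^k|d_k(f)|$.

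\begin{Prop}\label{local}
There is a map $B:\{f\in G_\K: l(f)\le\epsilon\}\to{\cal A}_\K$ such that $P(B(f))=f$, $B(\id)$ is a universal center, and
$$
\|B(f)-B(\id)\|_\infty\le C\nu(f).
$$
It is continuous from coefficientwise convergence to uniform convergence.
\end{Prop}
{\bf Proof.} If $l(f)\le\epsilon$, then $\nu(f)\le\epsilon_0$. The function $F(z):=1/f(1/z)$ satisfies
$$
|F(z)-z|=\left|\frac{\sum_kd_kz^{1-k}}{1+\sum_kd_kz^{-k}}\right|\le\nu(f)\qquad\text{for }|z|>1/6.
$$
Let $B(f)$ be the equation (\ref{four}) built from this $F$. Then $P(B(f))=f$.

If $f$ and $x$ are real, then $F$ and $\alpha_x$ commute with complex conjugation. By uniqueness so does $g_x$. Hence $\lambda$, $\mu$ and $B(f)$ are real.

If $f=\id$, then $\gamma=0$, and the last two pieces of (\ref{four}) retrace the first two. So $B(\id)$ is a universal center.

The estimate follows from (\ref{gamma}) and the Cauchy inequalities. Finally, on the set $l(f)\le\epsilon$, coefficientwise convergence of $f$ implies uniform convergence of $F-\id$ on $|z|>1/6$. Continuity now follows from Lemma \ref{weld}(b).\ \ \ $\Box$

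\medskip
For $t>0$ define the dilations $\delta_ta:=(t^ia_i)_{i\ge1}$ and $(\delta_tf)(r):=f(tr)/t$. They multiply sizes by $t$, and
$$
P(\delta_ta)=\delta_tP(a),\qquad I_\iota(\delta_ta)=t^{|\iota|}I_\iota(a).
$$
Whenever $t\,l(f)\le\epsilon$, put
\begin{equation}\label{Bt}
B_t(f):=\delta_{1/t}B(\delta_tf).
\end{equation}
Then $P(B_t(f))=f$.

\medskip\noindent
{\bf 4.4. Proof of Theorem \ref{main}.} (1) We have $\rho_{a*b^{-1}}(1)=\rho_b(1)^{-1}\rho_a(1)$ and $P(a*b^{-1})=P(b)^{-1}\circ P(a)$. So the first two conditions are equivalent by [Br1, Th.~2.1].

On $[0,2\pi]$ the only possible conjugating substitution is $v(x;\cdot\,;b)\circ v(x;\cdot\,;a)^{-1}$. It has Lipschitz coefficients and converges uniformly near $0$. It extends periodically exactly when $P(a)=P(b)$.

To prove the estimate, we may assume by dilation that $l(a)=1$. Then $|v'|\le2|v|^2$ as long as $|v|\le1/2$. For $|r|\le1/30$ this gives $|P(a)(r)|\le|r|/(1-4\pi|r|)\le2|r|$. Hence $|c_n(a)|\le2\cdot30^n\le60^n$.

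(2) If $f=\id$, take $b=0$. Otherwise take $b:=B_t(f)$ with $t:=\epsilon/l(f)$. The map $B$ is bounded, so $l(b)\le C/t$, as required. The remaining assertions are visible in (\ref{four}).

(3) Apply (2) to $f=P(a)$ and use (1).\ \ \ $\Box$

\section{Proofs of Results of Section 2.2.}

{\bf 5.1.} We continue to use the coordinate $w=1/v$, so all germs are now germs at $\infty$. For a monomial $Y=cv^{k+1}$ we have $\varphi_Y(w)^k=w^k-kc$. Let ${\cal M}$ be the group generated by these algebraic germs. We use the following known result.

\begin{Th}[Cohen {[Co]}; Brudnyi {[Br3, Th.~2.1]}]\label{cohen}
If $Y_1,\dots,Y_n\in v^2\Co[v]$, $n\ge1$, are nonzero monomials and consecutive ones have different degrees, then $\varphi_{Y_n}\circ\cdots\circ\varphi_{Y_1}\ne\id$.
\end{Th}

The other flows are treated by the method of Ax [A]. The comparison of exact and logarithmic parts follows Rosenlicht [R]. The descent to a smaller curve in Lemma \ref{conj} is in the spirit of Hrushovski and Itai [HI].

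Let ${\cal F}$ be a finitely generated field over $\Co$ and let $\Omega$ be its space of K\"ahler differentials over $\Co$. The dimension of $\Omega$ over ${\cal F}$ is the transcendence degree of ${\cal F}$. We need two facts from [A].
\begin{itemize}
\item[(A1)] Let $D$ be a derivation of ${\cal F}$ with field of constants $\Co$. If closed forms $\omega_j\in\Omega$ with $\langle\omega_j,D\rangle=0$ are linearly dependent over ${\cal F}$, then they are linearly dependent over $\Co$.
\item[(A2)] If $dg+\sum_jc_j\,du_j/u_j=0$ with $g\in{\cal F}$, $u_j\in{\cal F}^*$ and $c_j\in\Co$, then $g\in\Co$. Thus the exact and logarithmic parts vanish separately.
\end{itemize}
For (A1), apply the Lie derivative along $D$, which annihilates each $\omega_j$, to a shortest relation having one coefficient equal to $1$. Fact (A2) is stated in [A] for rationally independent $c_j$. The general case follows on choosing a basis of the additive group generated by the $c_j$.

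\medskip\noindent
{\bf 5.2.} For nonzero $Y\in v^2\Co[v]$ let $\eta_Y:=dv/Y(v)$, regarded as a rational form in $w$. It is invariant under $\varphi_Y$. It has a multiple pole at $w=\infty$, and it has no zero except possibly at $w=0$. Write
$$
\eta_Y=dR+\theta,\qquad Q:=\theta/dR,
$$
where $R$ is a rational function and $\theta$ has only simple poles. The function $R$ has a pole at $\infty$, so $Q(\infty)=0$.

\begin{Lm}\label{res}
If $Y$ is not a monomial, then $\theta\ne0$. In particular, $Q$ is not constant.
\end{Lm}
{\bf Proof.} Let $Y$ have degree $d$ and $s$ distinct roots, and suppose $dR/dv=1/Y$. Counting poles gives $\deg R=d-s$. At $v=\infty$ the local degree of $R$ is $d-1$. Hence $s=1$, and $Y$ is a monomial.\ \ \ $\Box$

\medskip
We write $\eta(p)$ for the pullback of a rational form $\eta$ by a function $p$.

\begin{Lm}\label{conj}
Let $Y,\widetilde Y\in v^2\Co[v]$ be nonzero and not monomials. Let $M\in{\cal M}$, $p=w$ and $q=M(w)$. If $\eta_Y(p)=\eta_{\widetilde Y}(q)$, then $M=\id$ and $Y=\widetilde Y$.
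\end{Lm}
{\bf Proof.} Let $\Sigma$ be the compact Riemann surface with function field $\Co(p,q)$. There is a chain $p=z_0,z_1,\dots,z_n=q$ in which each difference $z_i^{k_i}-z_{i-1}^{k_i}$ is constant. At any place of $\Co(z_0,\dots,z_n)$ where one $z_i$ has a pole, all of them have poles of the same order. So $p$ and $q$ have the same polar divisor on $\Sigma$, and in particular the same degree.

By (A2), $R(p)-\widetilde R(q)\in\Co$ and $Q(p)=\widetilde Q(q)$. Thus the field $\Co(R(p),Q(p))$ lies in $\Co(p)\cap\Co(q)$. By L\"uroth's theorem it equals $\Co(s)$, where $s=S(p)=\widetilde S(q)$ with rational $S,\widetilde S$. The form $\xi:=(1+Q)\,dR$ is defined on the $s$-sphere, and
$$
\eta_Y=S^*\xi,\qquad\eta_{\widetilde Y}=\widetilde S^*\xi.
$$

The form $\eta_Y$ has a multiple pole and, by Lemma \ref{res}, a nonzero residue. Hence the same is true of $\xi$. By the residue theorem $\xi$ has at least two distinct poles, so their total order is at least $3$. Therefore $\xi$ has a zero, and we choose $s$ so that it lies at $s=0$.

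Every preimage of a zero of $\xi$ is a zero of the pullback. Hence $S^{-1}(0)=\widetilde S^{-1}(0)=\{0\}$. It follows that the divisor of zeros of $s$ on $\Sigma$ is a multiple of that of $p$, and also a multiple of that of $q$. As $p$ and $q$ have the same degree, their divisors of zeros coincide. Thus $q/p$ is constant. The constant is $1$, since $M(w)/w\to1$ at $\infty$. So $M=\id$ and $\eta_Y=\eta_{\widetilde Y}$.\ \ \ $\Box$

\begin{Prop}\label{indep}
Let $Y_1,\dots,Y_m\in v^2\Co[v]$ be nonzero and not monomials, and let $M_1,\dots,M_{m-1}\in{\cal M}$. Suppose that for each $j<m$, either $M_j\ne\id$ or $Y_j$ and $Y_{j+1}$ are not proportional. Put
$$
q_0:=w,\qquad p_j:=\varphi_{Y_j}(q_{j-1}),\qquad q_j:=M_j(p_j).
$$
Then $q_0,p_1,\dots,p_m$ are algebraically independent over $\Co$.
\end{Prop}
{\bf Proof.} We use induction on $m$, the case $m=0$ being trivial. Suppose the assertion fails for $m\ge1$. By the induction hypothesis, $q_0,p_1,\dots,p_{m-1}$ is then a transcendence basis of
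$$
{\cal F}:=\Co(q_0,p_1,q_1,\dots,q_{m-1},p_m).
$$
Write $\eta_j,R_j,\theta_j,Q_j$ for the objects attached to $Y_j$, and let $D:=d/dw$. The field ${\cal F}$ is stable under $D$. Indeed, invariance of $\eta_j$ gives $Dp_j\in\Co(q_{j-1},p_j)Dq_{j-1}$, and algebraicity of $M_j$ gives $Dq_j\in\Co(p_j,q_j)Dp_j$.

The $m$ closed forms
$$
\omega_j:=\eta_j(p_j)-\eta_j(q_{j-1})\in\Omega
$$
annihilate $D$, so they lie in a subspace of dimension $m-1$. By (A1) there is a nontrivial relation $\sum_jk_j\omega_j=0$ with $k_j\in\Co$. Regroup it as $\sigma_0+\dots+\sigma_m=0$, where
$$
\sigma_0=-k_1\eta_1(q_0),\qquad\sigma_m=k_m\eta_m(p_m),
$$
$$
\sigma_j=k_j\eta_j(p_j)-k_{j+1}\eta_{j+1}(q_j)\qquad(0<j<m).
$$
Here $\sigma_0\in{\cal F}dq_0$, and $\sigma_j\in{\cal F}dp_j$ for $j\ge1$.

We claim that $k_1k_m\ne0$. If $k_m=0$, the linear independence of $dq_0,dp_1,\dots,dp_{m-1}$ gives $\sigma_0=\dots=\sigma_{m-1}=0$. Then $k_1,k_2,\dots$ vanish in turn, which is impossible. Next, the induction hypothesis for $Y_2,\dots,Y_m$ shows that $p_1,\dots,p_m$ are algebraically independent. So $k_1=0$ would give $\sigma_m=0$ and hence $k_m=0$. This proves the claim.

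By (A2), the relation $\sum_jk_j\omega_j=0$ remains true when all $\eta_j$ are replaced by $dR_j$, and also when all are replaced by $\theta_j=Q_j\,dR_j$. Let $\partial$ be the derivation of ${\cal F}$ over $\Co$ with $\partial q_0=1$ and $\partial p_j=0$ for $0<j<m$. Then also $\partial q_j=0$ for $0<j<m$. Pairing the two relations with $\partial$ gives
$$
k_mR_m'(p_m)\,\partial p_m=k_1R_1'(q_0)\ne0,
$$
$$
k_mQ_m(p_m)R_m'(p_m)\,\partial p_m=k_1Q_1(q_0)R_1'(q_0).
$$
Dividing, we obtain
\begin{equation}\label{Q}
Q_m(p_m)=Q_1(q_0).
\end{equation}

Suppose $m=1$. Then $\varphi_{Y_1}$ preserves the nonconstant function $Q_1$. In a local coordinate $\zeta$ with $Q_1=\zeta^k$, such a germ is a rotation. Being tangent to the identity, it is the identity. This is false, since $Y_1\ne0$.

Suppose $m\ge2$. By (\ref{Q}) and Lemma \ref{res}, $p_m$ is algebraic over $\Co(q_0)$. So $\sigma_0+\sigma_m\in{\cal F}dq_0$, and linear independence forces $\sigma_1=0$. That is,
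$$
k_1\eta_1(p_1)=k_2\eta_2(q_1),
$$
and in particular $k_2\ne0$. Apply Lemma \ref{conj} to $Y_1/k_1$, $Y_2/k_2$ and $M_1$, with $p_1$ as the coordinate. It shows that $M_1=\id$ and that $Y_1$ and $Y_2$ are proportional, contrary to the hypothesis.\ \ \ $\Box$

\medskip\noindent
{\bf 5.3. Proof of Theorem \ref{free}.} If all $Y_j$ are monomials, apply Theorem \ref{cohen}. Otherwise, collect the maximal blocks of consecutive monomials and renumber the remaining polynomials. The composition becomes
$$
M_m\circ\varphi_{Y_m}\circ M_{m-1}\circ\cdots\circ M_1\circ\varphi_{Y_1}\circ M_0,\qquad m\ge1,\ \ M_j\in{\cal M}.
$$
By Theorem \ref{cohen}, $M_j=\id$ only if its block is empty. In that case, for $0<j<m$, the polynomials $Y_j$ and $Y_{j+1}$ were adjacent and so are not proportional. Proposition \ref{indep} now shows that $\varphi_{Y_m}\circ M_{m-1}\circ\cdots\circ\varphi_{Y_1}$ is transcendental. Since $M_0$ and $M_m$ are algebraic, the whole composition is transcendental too.\ \ \ $\Box$

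\medskip\noindent
{\bf Proof of Corollary \ref{step}.} A reduction step deletes a degenerate edge of the polygonal path $x\mapsto\int_0^xa$, or merges two adjacent collinear edges. This changes neither the iterated integrals nor the first return map. Hence (c) implies (b). Also (b) implies (a), since the nonconstant coefficients of $\rho_a(1)$ are combinations of iterated integrals. If the reduced word is not empty, then $P(a)\ne\id$ by Theorem \ref{free}, and so $\rho_a$ is not trivial.\ \ \ $\Box$

\medskip\noindent
{\bf Verification of Example \ref{ex}.} The first piece is the model (\ref{model}) with $L=1$, run backwards. The third is the model with $L=-1$. By the first integral $(u+Lx)^2/u$, the four pieces act on $w$ as
$$
z-1\ \mapsto\ \frac{(z+1)^2}{z}\ \mapsto\ \frac{(z-1)^2}{z}\ \mapsto\ z+1\ \mapsto\ z-1.
$$
So the equation has a center. With $\widetilde a_i:=\int_0^xa_i$, direct integration gives
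$$
I_{1,2,2}+I_{2,1,2}=\int_0^{2\pi}\widetilde a_1\widetilde a_2a_2\,dx=-\frac25\ne0.\ \ \ \Box
$$

\section{Proofs of Results of Section 3.}

{\bf 6.1.} We first estimate the iterated integrals of the equations (\ref{Bt}).

\begin{Lm}\label{small}
Suppose that $d_1(f)=\dots=d_n(f)=0$ and $t\,l(f)\le\epsilon$. Then for $|\iota|=n$,
$$
|I_\iota(B_t(f))|\le C_n\,t\,l(f)^{n+1},
$$
where $C_n$ depends only on $n$.
\end{Lm}
{\bf Proof.} The integral $I_\iota$ is a bounded multilinear expression in the coefficients, and it vanishes at $B(\id)$. By Proposition \ref{local},
$$
|I_\iota(B(\delta_tf))|\le C_n'\,\nu(\delta_tf)\le2C_n'\,\bigl(6t\,l(f)\bigr)^{n+1}.
$$
It remains to multiply by $t^{-n}$.\ \ \ $\Box$

\medskip
Fix $N$. Take the free associative algebra over $\K$ on variables $Z_i$ of weight $i$, modulo all monomials of weight greater than $N$. Let $\Gamma$ be the group of its elements with constant term $1$. The dilation $\delta_t$ acts on $\Gamma$ by the automorphism $Z_i\mapsto t^iZ_i$. Put
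$$
E(a):=1+\sum_{|\iota|\le N}I_\iota(a)Z_{i_1}\cdots Z_{i_k}\in\Gamma.
$$
Chen's identities give $E(a*b)=E(a)E(b)$ and $E(a^{-1})=E(a)^{-1}$. Also $E(\delta_ta)=\delta_tE(a)$.

The next lemma is a real version of [Br2, Lemma 2.12].

\begin{Lm}\label{closed}
A subgroup ${\cal H}\subset\Gamma$ invariant under all $\delta_t$, $t>0$, is closed.
\end{Lm}
{\bf Proof.} Let ${\cal H}_n$ consist of those $h\in{\cal H}$ for which $h-1$ has no terms of weight less than $n$. We show by descending induction that ${\cal H}_n$ is closed, starting from ${\cal H}_{N+1}=\{1\}$.

The weight-$n$ components of elements of ${\cal H}_n$ form an additive group $W$ that is stable under positive scalars. So $W$ is a finite-dimensional real vector space. Choose $h_j\in{\cal H}_n$ whose weight-$n$ components $e_j$ form a basis of $W$, and put
$$
\sigma\Bigl(\sum_js_je_j\Bigr):=\prod_j\bigl(\delta_{|s_j|^{1/n}}h_j\bigr)^{{\rm sign}\,s_j},
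$$
where factors with $s_j=0$ are omitted. The map $\sigma:W\to{\cal H}_n$ is continuous, and $\sigma(e)$ has weight-$n$ component $e$.

Let $g_k\in{\cal H}_n$ converge to $g\in\Gamma$. Their weight-$n$ components $w_k$ converge to some $w\in W$. The elements $\sigma(w_k)^{-1}g_k\in{\cal H}_{n+1}$ converge to $\sigma(w)^{-1}g$, which lies in ${\cal H}_{n+1}$ by induction. Hence $g\in{\cal H}_n$.\ \ \ $\Box$

\medskip\noindent
{\bf 6.2. Proof of Theorem \ref{interp}.} Put $h:=f\circ P(a)^{-1}$. Then $d_1(h)=\dots=d_N(h)=0$. The group ${\cal H}:=E({\cal A}_\K\cap{\cal C})$ is closed by Lemma \ref{closed}.

Fix a small $s>0$. For every small $t>0$ the equation $B_t(h)*B_s(h)^{-1}$ has a center. So $E(B_t(h))$ lies in the closed coset ${\cal H}\cdot E(B_s(h))$. By Lemma \ref{small}, $E(B_t(h))\to1$ as $t\to0$. Thus the coset contains $1$.

Hence there is $b\in{\cal A}_\K\cap{\cal C}$ for which $e:=b*B_s(h)$ satisfies $E(e)=1$. Since $P(e)=h$, we get $P(a*e)=f$ and $E(a*e)=E(a)$.\ \ \ $\Box$

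\medskip\noindent
{\bf Proof of Corollary \ref{dense}.} Part (a) follows from Theorem \ref{interp} with $f=\id$.

For (b), fix $N$. The group $E(X^k_\K)$ is closed by Lemma \ref{closed}. So the given limits of the $I_\iota$ with $|\iota|\le N$ are attained at some $a\in X^k_\K$, and then $c_1(a)=\dots=c_N(a)=0$. By Theorem \ref{interp} they are also attained at a center in $X^k_\K$. Now let $N\to\infty$.\ \ \ $\Box$

\medskip\noindent
{\bf 6.3. Proof of Theorem \ref{section}.} For $m=0,1,2,\dots$ let $\pi_mf$ be obtained from $f$ by replacing each $d_k(f)$ with the nearest point of the disk $|d|\le m^k$. The map $\pi_m:G_\K\to G_\K$ is continuous. We have $\pi_0f=\id$ and $l(\pi_mf)\le m$, and $\pi_mf=f$ for $m\ge l(f)$. Put
$$
h_m(f):=(\pi_{m+1}f)\circ(\pi_mf)^{-1}.
$$
Since $l(a*b)\le2\max(l(a),l(b))$, parts (1) and (2) of Theorem \ref{main} give $l(h_m(f))\le\Lambda(m+1)$ with an absolute constant $\Lambda\ge1$. Set
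$$
t_m:=\frac{2^{-m}\epsilon}{\Lambda(m+1)},\qquad b^{(m)}(f):=B_{t_m}(h_m(f)),
$$
$$
T(f):=[b^{(0)}(f)]\cdot[b^{(1)}(f)]\cdot[b^{(2)}(f)]\cdots .
$$
For $m\ge l(f)$ we have $h_m(f)=\id$, so the $m$-th factor is the unit. Thus the product is finite, it is represented in ${\cal A}_\K$, and $\widehat P(T(f))=\cdots\circ h_1(f)\circ h_0(f)=f$.

To prove continuity, fix $f_0$, $N$, and an integer $m_0>l(f_0)$. Consider the open neighbourhood
$$
{\cal O}:=\{f:\ |d_k(f)|<m_0^k\ \text{ for }k\le N\}
$$
of $f_0$. For $f\in{\cal O}$ and $m\ge m_0$, the coefficients $d_1,\dots,d_N$ of $h_m(f)$ vanish. By Lemma \ref{small},
$$
E(b^{(m)}(f))=1+O\bigl(2^{-m}(m+1)^N\bigr)
$$
uniformly on ${\cal O}$. So the product $\prod_mE(b^{(m)}(f))$ converges uniformly on ${\cal O}$. Each factor is continuous by Proposition \ref{local}. Hence $I_\iota\circ T$ is continuous at $f_0$ for $|\iota|\le N$. As $f_0$ and $N$ are arbitrary, $T$ is continuous.

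Finally, the continuous map $(f,g)\mapsto T(f)\cdot g$ has the continuous inverse $g\mapsto\bigl(\widehat P(g),\,T(\widehat P(g))^{-1}\cdot g\bigr)$.\ \ \ $\Box$

\end{document}
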